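\documentclass[leqno,11pt,a4paper]{article}
\usepackage[left=2.2cm,top=2.2cm,bottom=2.5cm,right=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\oZ}{\overline{Z}_0}
\newcommand{\oP}{o_{\PP}}
\allowdisplaybreaks

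\begin{document}
\title{\bfseries Sections and isotropic constants of Poisson polyhedra\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The zero cell of an isotropic Poisson hyperplane tessellation of $\RR^n$ with distance exponent $r_n$ is studied as $n\to\infty$. For every sequence $r_n$ converging in $[0,\infty]$, the limit law of the volume of a central section of the normalized cell and the limit of its isotropic constant are determined. The section volume tends to $\sqrt e$ if and only if $r_n\to\infty$. The limiting isotropic constant is an explicit function of the exponent which connects the value $1/\sqrt{2\pi e}$ of the ball with the value $1/e$ of the simplex. The proofs combine identities for the facets of a polytope with the cavity method.
\end{abstract}

\section{Introduction}

Random polytopes have long been used to test conjectures on high-dimensional convex bodies. A prominent case is Bourgain's hyperplane conjecture, by which every convex body of volume one has a hyperplane section whose volume exceeds an absolute constant. An equivalent statement is that the isotropic constant
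\[
L_K=(\det\Sigma)^{1/(2n)}\,V_n(K)^{-1/n}
\]
is bounded, where $\Sigma$ is the covariance matrix of a uniform random point in $K\subset\RR^n$. Such a bound was obtained for Gaussian polytopes by Klartag and Kozma \cite{KK} and then for many other models, see \cite{PTT} and its references.

The conjecture is now a theorem of Klartag and Lehec \cite{KL}. Kipp and Milman \cite{KM} have given a short proof with $L_K<\sqrt2/e$, and a preprint of OpenAI \cite{OAI} states the sharp result that simplices maximize $L_K$, whence $L_K<1/e$. On the other side, $L_K>1/\sqrt{2\pi e}$, and this is asymptotically attained by balls. For a given random model, the remaining question is where in this interval the isotropic constant lies. The closest result we know of is due to Kur and Pathak \cite{KP}, who show that symmetric Gaussian polytopes with sufficiently many vertices have asymptotically the isotropic constant of the ball.

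We answer this question for the zero cell $Z_0$ of the isotropic Poisson hyperplane tessellation with distance exponent $r_n>0$. The choice $r_n=1$ gives the stationary tessellation, and $r_n=n$ gives the typical Poisson-Voronoi cell. Let $\oZ$ be the dilate of $Z_0$ of volume one and let $u$ be a unit vector. H\"orrmann, Hug, Reitzner and Th\"ale \cite[Theorems 1.1 and 3.17]{HHRT} proved that $V_{n-1}(\oZ\cap u^\perp)>\sqrt e-\eps$ with probability tending to one if $r_n=bn^\alpha$ with $\alpha>1/2$, or with $\alpha=1/2$ and $b>\sqrt8$. Their argument rests on the variance bounds of \cite{HoHu} and cannot reach fixed exponents, for which the variance diverges. The general theorems above produce some large section, but they do not determine the volume of a prescribed one. Our main result, Theorem \ref{thm:main}, covers all exponents and contains the following statement.

\begin{theorem}\label{thm:intro1}
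The volume $V_{n-1}(\oZ\cap u^\perp)$ converges in probability to $\sqrt e$ if and only if $r_n\to\infty$. If $r_n=1$, it converges in distribution to $e^{-G^2/2}$, where $G$ is a standard normal variable.
\end{theorem}

Theorem \ref{thm:main} also identifies the isotropic constant.

\begin{theorem}\label{thm:intro2}
If $r_n\to r\in[0,\infty]$, then $L_{Z_0}\to\Lambda(r)$ in probability. The function $\Lambda$ is continuous, it is given by \eqref{eq:Lambda} for $0<r<\infty$, and
\[
\Lambda(0)=\frac1e\,,\qquad \Lambda(1)\approx0.314\,,\qquad \Lambda(\infty)=\frac1{\sqrt{2\pi e}}\,.
\]
\end{theorem}

Thus every value between those of the ball and the simplex occurs as a limit. In \cite[Remark 3.19]{HHRT}, the case $\alpha<0$ was proposed as the most promising source of a counterexample to the hyperplane conjecture. These cells turn out to be asymptotically extremal.

For $0<r<\infty$, we view $Z_0$ as the solution set of a perceptron and remove one half-space at a time. This cavity method, and the type of equation it leads to, belong to the circle of ideas around Gardner's formula \cite{Gardner,ST,Tal}. A recent result in this direction is the free energy formula of Camilli, Contucci and Mingione \cite{CCM} for soft constraints with quadratic confinement. Our constraints are hard and infinite in number, there is no confinement to supply strong convexity, and we need the determinant of the covariance matrix besides the volume. The form we find for $\Sigma^{-1}$ is the one suggested by the mean-field theory of Opper and Winther \cite{OW}. For $r=0$ we use a different argument, showing that suitable sections of $Z_0$ have only about $n$ significant facets.

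Section \ref{sec:prelim} fixes the notation and lists the results we quote. The limiting constants are introduced in Section \ref{sec:constants}, the main theorem is stated in Section \ref{sec:main}, and Sections \ref{sec:volume} and \ref{sec:few} contain the two results on which it is based. All proofs are given in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notation.}
We write $\BB^n$ for the Euclidean unit ball, $\kappa_n$ for its volume, $V_k$ for $k$-dimensional volume, $K|E$ for the projection of $K$ to a subspace $E$, and $H(u,t)=\{x:\ip ux=t\}$. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|_{\rm op}$, $\|\cdot\|_{\rm HS}$ and $\|\cdot\|_{\rm tr}$. Throughout, $G$ is a standard normal variable with density $\varphi$ and distribution function $\Phi$, the letters $g,g',g'',g_i$ denote independent standard Gaussian vectors, and $\bG$ is a standard Gaussian matrix. Positive constants $c,C$ may change from line to line and do not depend on $n$. The symbol $\oP(1)$ stands for a term tending to zero in probability.

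For a convex body $K$, let $X$ be a uniform point in $K$. The symbols $\bP$, $\bE$, $\Var$ refer to $X$ with $K$ held fixed, while $\PP$ and $\EE$ refer to the remaining randomness. We put $b=\bE X$, denote the eigenvalues of the covariance matrix $\Sigma$ by $\lambda_1\ge\dots\ge\lambda_n$, and set $s=\tr\Sigma$ and $Y=\Sigma^{-1/2}(X-b)$. The density of $\ip gX$ is $f_g$, so that
\begin{equation}\label{eq:section}
V_{n-1}(K\cap g^\perp)=V_n(K)\,\|g\|\,f_g(0)\,.
\end{equation}

\paragraph{Log-concave distributions.}
The first three facts below are standard, see \cite{BGVV,CS}.
\begin{itemize}
\item[(L1)] The $L^p$-norms of a log-concave variable are comparable up to constants depending on $p$. In a fixed dimension, isotropic log-concave densities are bounded by $Ce^{-c\|x\|}$. If log-concave laws converge weakly to a law with a density, then the limit is log-concave, the convergence holds in total variation and for all moments, and the densities converge locally uniformly off the boundary of the limiting support.
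\item[(L2)] A log-concave variable $S$ with density $f$, distribution function $F$ and variance $\sigma^2$ satisfies $c\min\{F,1-F\}\le\sigma f\le1$. If $S\ge0$, then $\sigma\le\bE S$ and $\bP(S>x)\le e^{-f(0+)x}$.
\item[(L3)] The entropy of a random vector with covariance matrix $\Sigma$ is at most $\frac12\log\det(2\pi e\Sigma)$. For a convex body, $\Ent(Y)=-n\log L_K$.
\item[(L4)] For log-concave $X$ and $\beta>0$, one has $\bP\big(\|X\|\le\beta(\bE\|X\|^2)^{1/2}\big)\le C\beta$ (Lata\l a \cite{Lat}).
\item[(L5)] A log-concave density on $\RR^k$ with covariance matrix $\Sigma$ is at most $C^k(\det\Sigma)^{-1/2}$ (Klartag and Lehec \cite{KL}).
\item[(L6)] For isotropic log-concave $Y$ and any matrix $M$, one has $\Var\ip{MY}Y\le8\|M\|_{\rm HS}^2$ (Letwin \cite[Theorem 1.2]{Let}). With some absolute constant, which is all we need, this also follows from the Kannan--Lov\'asz--Simonovits inequality \cite{BKL}.
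\end{itemize}

\paragraph{Gaussian inequalities.}
We freely use Gaussian concentration, the Gaussian Poincar\'e inequality, Sudakov's minoration and norm bounds for Gaussian matrices, see \cite{Ver}. Let $\gamma_\sigma$ be the centred Gaussian measure with covariance $\sigma^2I$, and let $\chi(x)=-\log\PP(|G|\le x)$. \v Sid\'ak's inequality \cite{Sid} states that, for any vectors $y_i$ and numbers $t_i>0$,
\begin{equation}\label{eq:sidak}
\gamma_\sigma\big(\{x:|\ip{y_i}x|\le t_i\text{ for all }i\}\big)\ge\exp\Big(-\sum_i\chi\Big(\frac{t_i}{\sigma\|y_i\|}\Big)\Big)\,.
\end{equation}
For $x$ and $y$ in compact sets and a continuous function $\psi$, consider the processes
\begin{equation}\label{eq:gordon}
\ip y{\bG x}+G\|x\|\|y\|+\psi(x,y)\qquad\text{and}\qquad\|y\|\ip gx+\|x\|\ip{g'}y+\psi(x,y)\,.
\end{equation}
By Gordon's theorem \cite{Gor}, $\min_y\max_x$ is stochastically larger for the first process than for the second, and $\max_x\min_y$ is stochastically smaller.

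\paragraph{Poisson hyperplane processes and their zero cell.}
The process with distance exponent $r_n$ consists of the hyperplanes $H(u_i,d_i)$, where the $u_i$ are independent uniform unit vectors and the $d_i$ form an independent Poisson process on $(0,\infty)$ with intensity proportional to $t^{r_n-1}\dd t$. The cell containing the origin is $Z_0$, and $\oZ=V_n(Z_0)^{-1/n}Z_0$. A change of the intensity only dilates $Z_0$, so it affects neither $\oZ$ nor $L_{Z_0}$. Let $\tau_1<\tau_2<\dots$ be a unit rate Poisson process. By the mapping theorem, for the intensity with $\PP(x\in Z_0)=\exp(-n\|x\|^{r_n}\EE G_+^{r_n})$ we may write
\begin{equation}\label{eq:model}
Z_0=\{x\in\RR^n:\ip{g_i}x\le t_i\text{ for all }i\}\,,\qquad t_i=(\tau_i/n)^{1/r_n}\,.
\end{equation}

\section{Statement of the results}

\subsection{The limiting constants}\label{sec:constants}

For $a\in\RR$, put
\[
\ell(a)=-\log\Phi(a)\,,\quad h(a)=\frac{\varphi(a)}{\Phi(a)}\,,\quad m(a)=a+h(a)\,,\quad w(a)=h(a)m(a)\,,\quad v(a)=1-w(a)\,.
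\]
Conditioned to be positive, $a+G$ has density $h(a)$ at zero, mean $m(a)$ and variance $v(a)$. We have $\ell'=-h$, $h'=-w$ and $m'=v$. By (L2), $w'=h(v-m^2)\le0$, so $w$ decreases from $1$ to $0$. For $r>0$ and $q\ge0$, define
\[
[f]=[f]_{r,q}=\int_0^\infty\EE f(t+\sqrt q\,G)\,t^{r-1}\dd t\,.
\]

\begin{proposition}\label{prop:root}
For every $r\in(0,\infty)$, the equation $r[\ell]_{r,q}=[w]_{r,q}$ has exactly one solution $q=q(r)\ge0$. It is positive, and $q(1)=1$.
\end{proposition}

With all brackets taken at $q=q(r)$, we set
\begin{equation}\label{eq:Lambda}
A(r)=\exp\Big(\frac12-\frac1r+\frac{q(r)}2\Big)\,,\qquad
\Lambda(r)=\frac1{\sqrt{2\pi}}\exp\Big(\frac1r-\frac{q(r)}2+\frac{[\log v]}{2[w]}\Big)\,.
\end{equation}
We add the values $q(\infty)=0$, $A(\infty)=\sqrt e$, $\Lambda(\infty)=1/\sqrt{2\pi e}$ and $\Lambda(0)=1/e$. In the stationary case, $A(1)=1$ and
\[
\Lambda(1)=\sqrt{\frac e{2\pi}}\,\exp\bigg(\frac{\int_\RR\Phi\log v}{2\int_\RR\Phi\,w}\bigg)\,,
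\]
which numerical quadrature evaluates as $0.314$.

\subsection{Sections and the isotropic constant}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $r_n\to r\in[0,\infty]$, and let $u=u_n$ be deterministic unit vectors.
\begin{enumerate}
\item[{\rm (i)}] $L_{Z_0}\to\Lambda(r)$ in probability.
\item[{\rm (ii)}] If $r>0$, then $V_{n-1}(\oZ\cap u^\perp)\to A(r)\,e^{-q(r)G^2/2}$ in distribution, and $\max_tV_{n-1}(\oZ\cap H(u,t))\to A(r)$ in probability.
\item[{\rm (iii)}] If $r=0$, then $V_{n-1}(\oZ\cap u^\perp)\to0$ in probability.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:iff}
The function $\Lambda$ is continuous on $[0,\infty]$. For an arbitrary sequence $r_n>0$, each of the following statements is equivalent to $r_n\to\infty$:
\begin{enumerate}
\item[{\rm (a)}] $V_{n-1}(\oZ\cap u^\perp)\to\sqrt e$ in probability;
\item[{\rm (b)}] $\PP(V_{n-1}(\oZ\cap u^\perp)>c)\to1$ for some $c>0$;
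\item[{\rm (c)}] $L_{Z_0}\to1/\sqrt{2\pi e}$ in probability.
\end{enumerate}
\end{corollary}

\begin{remark}\rm
For $r=0$ we prove the lower bound $L_{Z_0}\ge1/e-\oP(1)$. The matching upper bound is the inequality $L_K<1/e$ from \cite{OAI}. That preprint is used only here and, as a consequence, for the continuity of $\Lambda$ at $0$. Unlike \cite{HHRT}, we obtain no rates of convergence.
\end{remark}

\subsection{Volume, barycentre and covariance}\label{sec:volume}

For finite positive $r$, Theorem \ref{thm:main} is derived from the following description of the cell.

\begin{theorem}\label{thm:finite}
Let $r_n\to r\in(0,\infty)$, let $Z_0$ be given by \eqref{eq:model}, and put $s_*=(r[w])^{-2/r}$, with brackets taken at $q(r)$. Then, in probability,
\begin{gather}
\lambda_1\to0\,,\qquad s\to s_*\,,\qquad\|b\|^2\to q(r)\,s_*\,,\label{eq:sq}\\
\sqrt n\,V_n(Z_0)^{1/n}\to\sqrt{2\pi s_*}\,A(r)\,,\label{eq:vol}\\
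n\,(\det\Sigma)^{1/n}\to e\,s_*\exp\big([\log v]/[w]\big)\,.\label{eq:det}
\end{gather}
\end{theorem}

\subsection{Polytopes with few significant facets}\label{sec:few}

Let $K=\{x:\ip{g_i}x\le t_i\text{ for all }i\}$ be any polytope, given by a locally finite family of distinct hyperplanes. Let $m_i$ and $\sigma_i$ be the mean and the standard deviation of the slack $S_i=t_i-\ip{g_i}X\ge0$. The case $r=0$ is based on the following deterministic result.

\begin{proposition}\label{prop:few}
For every $\eps>0$ there is $\delta>0$ with the following property. If a polytope $K\subset\RR^n$ admits a set $J$ of at most $(1+\delta)n$ indices with $\sum_{i\notin J}(\sigma_i/m_i)^2\le\delta n$, then $L_K\ge1/e-\eps$.
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Preparations}

In the setting of Section \ref{sec:few}, let $h_i$ be the density of $S_i$ at $0+$, and put
\[
w_i=h_im_i\,,\qquad\theta_i=\Sigma^{1/2}g_i/\sigma_i\,,\qquad\Delta_i=h_i\sigma_i\sup_W\big|\bE[W\,|\,S_i=0]\big|\,.
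\]
The supremum extends over all affine functions $W$ of $X$ which have mean zero and variance one and are uncorrelated with $S_i$. The $\theta_i$ are unit vectors. If $i$ does not define a facet, then $h_i=w_i=\Delta_i=0$.

\begin{lemma}\label{lem:facets}
\begin{enumerate}
\item[{\rm (a)}] $\sum_iw_i=\sum_ih_it_i=n$ and $\|I-\sum_iw_i\,\theta_i\otimes\theta_i\|_{\rm tr}\le\sum_i\Delta_i$.
\item[{\rm (b)}] $w_i\le1$ and $w_i+\Delta_i\le Ce^{-cm_i/\sigma_i}$.
\item[{\rm (c)}] $\Delta_i\le C(1-w_i)^{1/2}$ and $\sigma_i/m_i\ge1-C(1-w_i)^{1/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $i$th facet has area $h_i\|g_i\|V_n(K)$. Hence the divergence theorem gives $\sum_ih_it_i=n$ and $\sum_ih_i\,\bE[X-b\,|\,S_i=0]\otimes g_i=I$. Conjugating with $\Sigma^{1/2}$, we get $\sum_iz_i\otimes\theta_i=I$ with $z_i=h_i\sigma_i\bE[Y\,|\,S_i=0]$. The component of $z_i$ along $\theta_i$ is $w_i$, and its orthogonal component has length $\Delta_i$. This proves (a).

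Normalize $\sigma_i=1$, so that $m_i\ge1$. By (L1), the density of $(S_i,W)$ satisfies $f(x,y)\le Ce^{-c|x-m_i|-c|y|}$. Together with (L2), this gives (b). Now apply $w_i\le1$ to the log-concave law tilted by $e^{\lambda W}$. This shows that
\[
\omega(\lambda)=\frac{\bE[S_ie^{\lambda W}]}{(\bE e^{\lambda W})^2}\int e^{\lambda y}f(0,y)\dd y\le1\,.
\]
We have $\omega(0)=w_i$, $\omega'(0)=m_ih_i\bE[W\,|\,S_i=0]$ and $|\omega''(\lambda)|\le C$ for $|\lambda|\le c$. Taylor's formula yields $|\omega'(0)|\le C(1-w_i)^{1/2}$, which is the first claim in (c). By (L2), $h_iS_i$ can be coupled with a standard exponential variable $\mathcal E\ge h_iS_i$. As $\bE(\mathcal E-h_iS_i)=1-w_i$, the Cauchy--Schwarz inequality gives $\bE(\mathcal E-h_iS_i)^2\le C(1-w_i)^{1/2}$. Thus $\sigma_i/m_i\ge h_i\sigma_i\ge1-C(1-w_i)^{1/4}$.
\end{proof}

Fix $R\ge1$ and call a convex body $K\subset\RR^n$ \emph{regular} if $K\subset R\BB^n$ and $V_n(K)\ge(R\sqrt n)^{-n}$. By (L3), we then have $\det\Sigma\ge(c/n)^n$ and $c\le s\le R^2$. The next three lemmas concern arbitrary deterministic sequences of regular bodies. They therefore hold uniformly, and they apply to random bodies which are independent of the Gaussian vectors involved. To deduce one convergence in probability from others, we tacitly pass to subsequences and use Skorokhod's representation. The first two lemmas need only $\bE\|X\|^2\le R^2$ instead of $K\subset R\BB^n$.

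We begin with a version of the theorem on random projections of Sudakov and of Diaconis and Freedman \cite{DF}.

\begin{lemma}\label{lem:proj}
Let $K$ be regular and let $\bG$ have a fixed number $k$ of rows. There are $\sigma^2\in[c,R^2]$ and an affine image $\xi$ of $X$ with $\bE\|\xi\|^2\le R^2$ such that, given $\bG$, the laws of $\bG X$ and $\bG\xi+\sigma g'$ have Prokhorov distance $\oP(1)$. If $\lambda_1\to0$, one can take $\xi=b$ and $\sigma^2=s$.
\end{lemma}
\begin{proof}
Let $E$ be spanned by eigenvectors for $\lambda_1,\dots,\lambda_j$, where $j=\lfloor\sqrt n\rfloor$, or $j=0$ for the last assertion. Let $X'$ be the projection of $X-b$ to $E^\perp$, and put $\xi=X-X'$ and $\sigma^2=\bE\|X'\|^2$. Then $\sigma^2\ge(n-j)(R^{-2j}\det\Sigma)^{1/(n-j)}\ge c$ and $\lambda_{j+1}\to0$. If $X''$ is an independent copy of $X'$, then $\ip{X'}{X''}$ and, by (L6), $\|X'\|^2-\sigma^2$ tend to zero in $L^2$.

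Fix $y\in\RR^k$ and put $\omega(x)=e^{-\|y\|^2x/2}$. The projections of $\bG^{\mathsf T}y$ to $E$ and $E^\perp$ are independent. Integrating first over the latter, we see that the difference of the two characteristic functions at $y$ has second moment at most
\[
\bE\big|\omega(\|X'-X''\|^2)-\omega(\sigma^2+\|X'\|^2)-\omega(\sigma^2+\|X''\|^2)+\omega(2\sigma^2)\big|\to0\,.
\]
Both random laws are tight, since $\EE\bE\|\bG X\|^2$ and $\EE\bE\|\bG\xi\|^2$ are at most $kR^2$. The claim follows.
\end{proof}

The assertion on $\Delta$ in the next lemma is a linear regression property in the spirit of Hall and Li \cite{HL}.

\begin{lemma}\label{lem:cavity}
Let $K$ be regular with $\lambda_1\to0$. Then
\begin{equation}\label{eq:clt}
\sup_x\Big|f_g(x)-\frac1{\sqrt s}\,\varphi\Big(\frac{x-\ip gb}{\sqrt s}\Big)\Big|=\oP(1)\,.
\end{equation}
Let $t\ge0$ be bounded and $a=(t-\ip gb)/\sqrt s$. Let $b',s'$ belong to $K'=K\cap\{x:\ip gx\le t\}$, and let $h_0,m_0,\sigma_0,\Delta_0$ belong to the new half-space in $K'$. Then
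\[
h_0-h(a)/\sqrt s\,,\quad m_0-\sqrt s\,m(a)\,,\quad\sigma_0^2-s\,v(a)\,,\quad\Delta_0\,,\quad\|b'-b\|\,,\quad s'-s
\]
are all $\oP(1)$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:proj} and (L1) give \eqref{eq:clt} and the claims on $h_0,m_0,\sigma_0$, because $a$ is bounded in probability. They also give $F=V_n(K')/V_n(K)=\Phi(a)+\oP(1)$. Put $\bar X=X-b$. By the Cauchy--Schwarz inequality, $\|b'-b\|^2\le\lambda_1/F$, and the mean of $\|\bar X\|^2$ over $K'$ differs from $s$ by at most $(\Var\|\bar X\|^2/F)^{1/2}$. By (L6), both bounds are $\oP(1)$.

It remains to treat $\Delta_0$. Put $U=\ip g{\bar X}$, fix $y\in\RR$, and consider the vector
\[
D(g)=\bE[Ye^{\mathrm iyU}]-\mathrm iy\,e^{-y^2s/2}\,\Sigma^{1/2}g\,.
\]
Its mean is $\bE[Ye^{-y^2\|\bar X\|^2/2}]$. Since $Y$ is isotropic, the squared norm of this mean is at most $\Var(e^{-y^2\|\bar X\|^2/2})\to0$. The derivative of $D$ is
\[
\mathrm iy\,\Big(\bE\big[(Y\otimes\bar X-\Sigma^{1/2})\,e^{\mathrm iyU}\big]+\big(\bE e^{\mathrm iyU}-e^{-y^2s/2}\big)\Sigma^{1/2}\Big)\,.
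\]
By (L6), $\Var\ip Y{M\bar X}\le8\lambda_1\|M\|_{\rm HS}^2$ for every $M$. By duality, the first matrix therefore has Hilbert--Schmidt norm at most $C\sqrt{\lambda_1}$. The Hilbert--Schmidt norm of the second tends to zero in $L^2$ by \eqref{eq:clt}. The Gaussian Poincar\'e inequality now yields $\EE\|D(g)\|^2\to0$.

Consequently, $\bE[We^{\mathrm iyU}]=\oP(1)$ uniformly over all $W=\ip Ye$ with a unit vector $e\perp\Sigma^{1/2}g$. In any subsequential limit of the law of $(U,W)$, the variable $U$ is thus Gaussian and $\bE[W\,|\,U]=0$. By (L1), the mean of $W$ on the new facet, the mean of $W$ in $K'$ and its covariance with $U$ in $K'$ all tend to zero, while the covariance matrix of $(U,W)$ in $K'$ stays non-degenerate. Every function competing in the definition of $\Delta_0$ has the form $\alpha_0+\alpha_1U+\alpha_2W$ for some such $W$. It follows that $\alpha_0,\alpha_1\to0$ and that $\alpha_2$ is bounded. Hence $\Delta_0=\oP(1)$.
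\end{proof}

The following argument is adapted from Talagrand's treatment of the perceptron \cite{Tal}.

\begin{lemma}\label{lem:deep}
If $K$ is regular and $F(g)=\bP(\ip gX\le0)$, then $\PP(F(g)\le e^{-x})\le Ce^{-cx}$ for $0\le x\le n$.
\end{lemma}
\begin{proof}
Let $x\ge1$ and take $M=\lceil e^x\rceil$ independent uniform points $X_j$ in $K$. For a small constant $\delta$, every ball of radius $\delta$ has $\bP$-measure at most $e^{-4n}$. So the points are $\delta$-separated, except with probability $Ce^{-2n}$. If they are, Sudakov's minoration shows that $\max_j\ip g{-X_j}$ has mean at least $c\sqrt x$. This maximum is an $R$-Lipschitz function of $g$, so it is negative with probability at most $e^{-cx}$. Therefore $\EE(1-F(g))^M\le Ce^{-cx}$, and the left side is at least $c\,\PP(F(g)\le e^{-x})$.
\end{proof}

Finally, we need a formula for determinants in which the weights may depend on the Gaussian vectors. For $\eps>0$ and weights $d=(d_i)_{i\le Tn}$, put
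\[
\Psi_d(y)=\frac1n\sum_i\log(1+yd_i)+\eps y-\log y-1\,,\qquad y>0\,.
\]

\begin{lemma}\label{lem:MP}
For fixed $T$ and $\eps$, uniformly in $d\in[0,T]^{\lfloor Tn\rfloor}$,
\[
\frac1n\log\det\Big(\eps I+\frac1n\sum_id_i\,g_i\otimes g_i\Big)=\min_{y>0}\Psi_d(y)+\oP(1)\,.
\]
\end{lemma}
\begin{proof}
For deterministic $d$ this is a known form of the Marchenko--Pastur theorem \cite{MP}. Indeed, by that theorem the $\eps$-derivative of the left side, a normalized resolvent trace, is asymptotic to the positive solution of $1/y=\eps+n^{-1}\sum_id_i/(1+yd_i)$. This solution minimizes $\Psi_d$, so it is the $\eps$-derivative of the minimum, and both sides are $\log\eps+o(1)$ as $\eps\to\infty$.

As a function of the matrix $\bG$ with rows $g_i$, the left side is $\sqrt{T/\eps}/n$-Lipschitz. Thus a fixed deviation has probability at most $e^{-cn^2}$, as in \cite{GZ}. This allows a union bound over a grid of $e^{Cn}$ weight vectors with arbitrarily small fixed mesh. On $\{\|\bG\|_{\rm op}\le C\sqrt n\}$, both sides are Lipschitz in $d$ for the maximum norm, uniformly in $n$.
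\end{proof}

\subsection{Proof of Proposition \ref{prop:root}}

For the functions considered here, which grow polynomially at $-\infty$ and decay rapidly at $+\infty$, integration by parts in $G$ and in $t$ gives
\begin{equation}\label{eq:rules}
\partial_q[f]=\tfrac12[f'']\,,\qquad r[f]+[af']=q[f'']\,,
\end{equation}
where $a$ denotes the argument of $f$. Put $P(q)=r[\ell]-[w]$. Taking $f=\ell$ and using $ah=w-h^2$, we obtain
\begin{equation}\label{eq:P}
P(q)=(q-1)[w]+[ah]=q[w]-[h^2]\,.
\end{equation}
Thus $P(0)<0$. For large $q$ we have $[w]\le Cq^{r/2}$ and $[\ell]\ge cq^{r/2+1}$, so $P(q)>0$. Hence a zero exists.

Put $\beta=[(hv)']$ and note that $(h^2)''=2w+2(hv)'$. The definition of $P$ gives $2P'=r[w]-[w'']$, while \eqref{eq:P} gives $2P'=q[w'']-2\beta$. Eliminating $[w'']$, we find
\begin{equation}\label{eq:Pprime}
2(1+q)P'=qr[w]-2\beta\,.
\end{equation}
If $r\ge1$, integration by parts in $t$ shows that $\beta<0$, since $hv>0$. Then $P$ is strictly increasing and the zero is unique. If $r=q=1$, then $[f]=\int f\Phi$, so $P(1)=\int a\varphi(a)\dd a=0$.

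Now let $r<1$. The function $t\mapsto\EE w(t+\sqrt qG)$ is the tail function of a random variable $U$ which does not depend on $r$. Since $\ell''=w$,
\[
\frac{r[\ell]}{[w]}=\frac r{(r+1)(r+2)}\cdot\frac{\EE U_+^{r+2}}{\EE U_+^r}\,.
\]
The first factor is strictly increasing in $r\in(0,1]$, and the second is increasing by the log-convexity of moments. For $q\le1$ the product is at most one at $r=1$, hence less than one for $r<1$. So every zero of $P$ satisfies $q>1$. At a zero we have $[h^2]=q[w]$, and \eqref{eq:rules} with $f=h^2$ becomes
\[
qr[w]=2[h^2+ahw]+2q\beta\,.
\]
As $h^2+ahw=h^2(v+m^2)>0$, this gives $2\beta<r[w]$. Now \eqref{eq:Pprime} shows that $P'>0$ at every zero, so there is only one.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:finite}}\label{sec:pffinite}

We condition on the sequence $(\tau_i)$, for which $\tau_i/i\to1$ almost surely. Constants may depend on this sequence and on $r$. Then $t_i\ge(ci/n)^{1/r_n}$, and $n^{-1}\sum_i\delta_{t_i}$ converges to $rt^{r-1}\dd t$ on bounded intervals. Write $K=Z_0$. The polytope obtained by omitting the half-spaces with indices in $I$ is $K^I$, and its barycentre is $b^I$.

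Let $N=C_0n$ with a large absolute integer $C_0$. Let $\Omega_n$ be the event that, for all unit vectors $x$ and all $j$,
\begin{equation}\label{eq:Omega}
\#\{i\le N:\ip{g_i}x\ge\tfrac12\}\ge0.3\,N\,,\qquad\sum_{i\le N}\ip{g_i}x^2\le Cn\,,\qquad\|g_j\|^2\le Cn\log(e+j/n)\,.
\end{equation}
Since $\PP(G\ge\frac12)>0.3$, the Vapnik--Chervonenkis inequality for half-spaces \cite{Ver} and Gaussian concentration give $\PP(\Omega_n^c)\le Ce^{-cn}$. On $\Omega_n$ we have $K^I\subset2t_N\BB^n$ whenever $|I|<0.3N$. Moreover, \eqref{eq:sidak} and dominated convergence show that, on $\Omega_n$,
\begin{equation}\label{eq:small}
\gamma_{\beta/\sqrt n}(K)\ge e^{-\psi(\beta)n}\,,\qquad\text{where }\psi(\beta)\to0\text{ as }\beta\to0\,.
\end{equation}
In particular, all these $K^I$ are regular on $\Omega_n$, for a fixed $R$.

\begin{lemma}\label{lem:spike}
We have $\lambda_1=\oP(1)$ for $K$, and uniformly for all $K^I$ with $|I|\le2$.
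\end{lemma}
\begin{proof}
We give the proof for $K$; omitting two half-spaces does not affect it. Fix $M$ and $k$, and let $I$ be an independent uniform $k$-element subset of $\{1,\dots,N\}$. We claim that, with probability tending to one, the slacks in $K$ satisfy
\begin{equation}\label{eq:BL}
\Var\sum_{i\in J}S_i\le1+C_M|J|+\frac{C|J|}{M^2}\sum_{i\in J}\bE S_i^4\qquad\text{for all }J\subset I\,,
\end{equation}
where $C$ and $C_M$ do not depend on $k$, and $C$ does not depend on $M$.

Apply Lemma \ref{lem:proj} to $K^I$ and the rows $g_i$, $i\in I$. By (L1), it suffices to prove \eqref{eq:BL}, without the summand $1$, for a limiting vector $S=\sigma(a+g')$ conditioned to have positive coordinates. Here $a$ is a log-concave random vector in $\RR^k$, independent of $g'$, and $c\le\sigma\le R$. The conditioning multiplies the law of $a$ by $\exp(-\sum_i\ell(a_i))$. Given $a$, the $S_i$ are independent with means $\sigma m(a_i)$ and variances at most $\sigma^2$.

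The potential of the new law of $a$ has Hessian at least $\operatorname{diag}(w(a_i))$. The function $\min\{m,M\}$ is $1$-Lipschitz and constant on $[M,\infty)$. The Brascamp--Lieb inequality \cite{BL}, which bounds a variance by the mean of $\ip{\mathrm{Hess}^{-1}\nabla f}{\nabla f}$ and extends to non-smooth laws by approximation, therefore gives
\[
\Var\sum_{i\in J}\min\{m(a_i),M\}\le|J|/w(M)\,.
\]
Also $\bE(m(a_i)-M)_+^2\le M^{-2}\bE m(a_i)^4\le M^{-2}\sigma^{-4}\bE S_i^4$. Together, these bounds prove \eqref{eq:BL}.

Let $e$ be a unit eigenvector for $\lambda_1$. On $\Omega_n$ we have $\sum_{i\le N}\bE S_i^2\le CN$. By (L1) and \eqref{eq:Omega}, at least $N/5$ indices $i\le N$ satisfy both $\bE S_i^4\le C$ and $\ip{g_i}e\ge\frac12$. Given all the $g_i$, the set $I$ contains a set $J$ of at least $k/10$ such indices with probability at least $1/2$, if $k$ is large. For this $J$, the left side of \eqref{eq:BL} is at least $\lambda_1|J|^2/4$. Hence $\lambda_1\le CM^{-2}+C_M/k$ with probability tending to one. Let first $k$ and then $M$ tend to infinity.
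\end{proof}

\begin{lemma}\label{lem:UI}
For all $i$ and $k\ge1$, we have $\EE\mathbf 1_{\Omega_n}(h_it_i)^2\le C$ and $\EE\mathbf 1_{\Omega_n}(h_it_i+w_i+\Delta_i)\le C_kt_i^{-k}$.
\end{lemma}
\begin{proof}
Condition on $K^{\{i\}}$, which we may assume to be regular. Let $F$ be the distribution function and $Q$ the second moment of $\ip{g_i}X$ in this body. Since $\log F$ is concave and $h_i=(\log F)'(t_i)$, we have $h_it_i\le-\log F(0)$. Also $h_it_i\le n$ by Lemma \ref{lem:facets}(a). So the first bound follows from Lemma \ref{lem:deep}.

By Jensen's inequality, $\EE Q^k\le C_k$. If $Q\le t_i^2/8$, the $i$th half-space removes at most one eighth of the volume. Then $m_i\ge t_i/2$ and $\sigma_i^2\le2Q$, and Lemma \ref{lem:facets}(b) gives $h_it_i+w_i+\Delta_i\le C_k(Q/t_i^2)^{k/2}$. The event $Q>t_i^2/8$ has probability at most $C_kt_i^{-2k}$, and on it we use the first bound and the Cauchy--Schwarz inequality.
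\end{proof}

\begin{proof}[Proof of \eqref{eq:sq}]
Fix $T$, and put $\zeta_i=\ip{g_i}{b^{\{i\}}}$ and $a_i=(t_i-\zeta_i)/\sqrt s$. By Lemmas \ref{lem:cavity} and \ref{lem:spike}, the following relations hold up to errors which tend to zero in probability, uniformly in $i\le Tn$:
\begin{equation}\label{eq:approx}
h_i\approx h(a_i)/\sqrt s\,,\qquad w_i\approx w(a_i)\,,\qquad\sigma_i^2\approx s\,v(a_i)\,,\qquad\Delta_i\approx0\,.
\end{equation}
For $i\ne j$, the vector $b^{\{i\}}-b^{\{i,j\}}$ is independent of $g_i$ and tends to zero by the same lemmas. So $\zeta_i\approx\ip{g_i}{b^{\{i,j\}}}$ and $\|b\|\approx\|b^{\{i,j\}}\|$. Given $K^{\{i,j\}}$, the variables $\ip{g_i}{b^{\{i,j\}}}$ and $\ip{g_j}{b^{\{i,j\}}}$ are independent and normal with variance $\|b^{\{i,j\}}\|^2$. Thus, for a bounded Lipschitz function $\phi$, the product of any two distinct terms $\phi(t_i,\zeta_i)-\EE_G\phi(t_i,\|b\|G)$ has expectation $o(1)$, where $\EE_G$ integrates over $G$ only. It follows that
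\begin{equation}\label{eq:LLN}
\frac1n\sum_{i\le Tn}\phi(t_i,\zeta_i)=\int_0^{T^{1/r}}\EE_G\,\phi(t,\|b\|G)\,rt^{r-1}\dd t+\oP(1)\,.
\end{equation}
We insert \eqref{eq:approx} and \eqref{eq:LLN} into the two identities of Lemma \ref{lem:facets}(a). Lemma \ref{lem:UI} provides uniform integrability and allows us to let $T\to\infty$. With $q_n=\|b\|^2/s$, and after an integration by parts in the second identity, we get
\[
1=rs^{r/2}[w]_{r,q_n}+\oP(1)\,,\qquad1=r^2s^{r/2}[\ell]_{r,q_n}+\oP(1)\,.
\]
On $\Omega_n$ the pair $(s,q_n)$ stays in a compact subset of $(0,\infty)\times[0,\infty)$. Proposition \ref{prop:root} now gives $q_n\to q(r)$ and $s\to s_*$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:vol}]
We remove one dimension at a time, as in the scheme of Aizenman, Sims and Starr \cite{ASS}, using that sections of $Z_0$ are again zero cells \cite[Proposition 3.12]{HHRT}. Put $E_n=\RR^n$ and $E_{k-1}=E_k\cap(g^{(k)})^\perp$, where $g^{(k)}$ is a new standard Gaussian vector in $E_k$. The body $K_k=(n/k)^{1/r_n}(K\cap E_k)$ is distributed as \eqref{eq:model} in dimension $k$ with exponent $r_n$. Since \eqref{eq:sq} holds for every sequence of exponents tending to $r$, it holds for $K_k$ uniformly in $\sqrt n\le k\le n$.

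Let $G_k$ be the component of $g^{(k)}$ in the direction of the barycentre of $K_k$, or in any fixed direction of $E_k$ if the barycentre is zero. The $G_k$ are independent standard normal variables. By \eqref{eq:section} and \eqref{eq:clt},
\begin{equation}\label{eq:tele}
\log\frac{V_k(K\cap E_k)}{V_{k-1}(K\cap E_{k-1})}=\frac1{r_n}\log\frac kn+\frac12\log\frac{2\pi s_*}k+\frac{q(r)}2\,G_k^2+\eps_k\,,
\end{equation}
where $\eps_k=\oP(1)$ uniformly in $\sqrt n\le k\le n$.

To sum the errors, write $g=g^{(k)}$, and let $\sigma_g^2$ be the variance of $\ip gX$ in $K_k$. By (L2), with $F$ as in Lemma \ref{lem:deep},
\[
c\min\{F(g),F(-g)\}\le\sigma_gf_g(0)\le1\,.
\]
If $K_k$ is regular, Jensen's inequality gives $\EE\sigma_g^2+\EE\sigma_g^{-1/2}\le C$. Let $\Omega_k'$ be the event that $K_k$ is regular and $F(\pm g)\ge e^{-k}$. Lemma \ref{lem:deep} shows that $\PP(\Omega_k')\ge1-Ce^{-ck}$ and $\EE\mathbf 1_{\Omega'_k}\eps_k^2\le C$. Hence $n^{-1}\sum_{k>\sqrt n}\eps_k=\oP(1)$. For $k=\lceil\sqrt n\rceil$, regularity gives $|\log V_k(K\cap E_k)|\le C\sqrt n\log n$. Summing \eqref{eq:tele} and using $n^{-1}\sum_k\log(k/n)\to-1$, we obtain
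\[
\frac1n\log V_n(K)+\frac12\log n\to-\frac1r+\frac12\log(2\pi es_*)+\frac{q(r)}2\,,
\]
which is \eqref{eq:vol}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:det}]
By \eqref{eq:approx} and Lemma \ref{lem:UI}, $\sum_i\Delta_i=\oP(n)$. With $d_i=w_i/\sigma_i^2$, Lemma \ref{lem:facets}(a) thus reads
\[
\Big\|I-\Sigma^{1/2}\Big(\sum_id_i\,g_i\otimes g_i\Big)\Sigma^{1/2}\Big\|_{\rm tr}=\oP(n)\,.
\]
For $\eps>0$ and $T\ge1/\eps$, put
\[
M=\eps I+\frac1n\sum_{i\le Tn}\min\{d_i,T\}\,g_i\otimes g_i\,,\qquad B=n\,\Sigma^{1/2}M\Sigma^{1/2}\,.
\]
The truncation changes the matrix inside the trace norm by at most $\sum_{i>Tn}w_i+\#\{i\le Tn:d_i>T\}$. By \eqref{eq:approx}, \eqref{eq:LLN} and Lemma \ref{lem:UI}, we can choose $T$ such that this is at most $\eps n$ with probability at least $1-\eps$, for large $n$. As $s\le R^2$, we then have $\|B-I\|_{\rm tr}\le C\eps n$ with probability at least $1-2\eps$.

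On this event $\log\det B\le C\eps n$. Moreover, $B$ has $k\le C\eps n$ eigenvalues below $1/2$, and the others contribute at least $-C\eps n$ to $\log\det B$. Since $B\ge\eps n\Sigma$, the $k$ small eigenvalues contribute at least $k\log\eps+\log\det(n\Sigma_E)$. Here $\Sigma_E$ is the restriction of $\Sigma$ to the span $E$ of eigenvectors for its $k$ smallest eigenvalues.

The Rogers--Shephard inequality \cite{RS} states that $V_k(K|E)\,V_{n-k}(K\cap(x+E^\perp))\le\binom nkV_n(K)$ for all $x$. So the projection of $X$ to $E$ has density at most $\binom nk/V_k(K|E)$. By \eqref{eq:small}, $V_k(K|E)\ge(2\pi\eps^2/n)^{k/2}e^{-\psi(\eps)n}$. Now (L3) yields
\[
\log\det(n\Sigma_E)\ge k\log(\eps^2/e)-2\psi(\eps)n-2\log\binom nk\,.
\]
Altogether, $n^{-1}|\log\det B|$ is bounded by a quantity which tends to zero with $\eps$.

Since $\log\det(n\Sigma)=\log\det B-\log\det M$, it remains to evaluate $\det M$. By Lemma \ref{lem:MP}, \eqref{eq:approx} and \eqref{eq:LLN}, $n^{-1}\log\det M$ converges in probability to the minimum of a function which is convex in $\log y$. As $\eps\to0$ and $T\to\infty$, these functions converge pointwise to
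\[
\Psi(y)=\frac1{[w]}\Big[\log\Big(1+\frac{yw}{s_*v}\Big)\Big]-\log y-1\,,
\]
where we used $rs_*^{r/2}=1/[w]$. The function $\Psi$ is strictly convex in $\log y$, and $v+w=1$ gives $\Psi'(s_*)=0$. Hence the minima converge to $\Psi(s_*)=-[\log v]/[w]-\log s_*-1$. This proves \eqref{eq:det}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:few}}

By Lemma \ref{lem:facets}(b), $\sum_{i\notin J}(w_i+\Delta_i)\le C\delta n$. Then part (a) gives $\sum_{i\in J}(1-w_i)\le C\delta n$. So $J'=\{i\in J:w_i\ge1-\sqrt\delta\}$ misses at most $C\sqrt\delta\,n$ elements of $J$. By (a) and (c), the matrix $B=\sum_{i\in J'}\theta_i\otimes\theta_i$ satisfies $\|I-B\|_{\rm tr}\le C\delta^{1/4}n$. With $\eta=C\delta^{1/8}$, it therefore has at least $k=\lceil(1-\eta)n\rceil$ eigenvalues which are at least $1-\eta$.

By the Cauchy--Binet formula, the Gram determinants $D_I$ of the families $(\theta_i)_{i\in I}$, with $I\subset J'$ and $|I|=k$, add up to the $k$th elementary symmetric function of the eigenvalues of $B$. Hence some $I$ has $D_I\ge(1-\eta)^k/\binom{|J'|}k$. A positive variable with mean $\mu$ has entropy at most $1+\log\mu$. We apply the subadditivity of entropy to the variables $\ip Y{\theta_i}$, $i\in I$, and the projection of $Y$ to the orthogonal complement of these $\theta_i$. With (L3), this gives
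\[
-n\log L_K\le\sum_{i\in I}\Big(1+\log\frac{m_i}{\sigma_i}\Big)-\frac12\log D_I+\frac{n-k}2\log(2\pi e)\,.
\]
By Lemma \ref{lem:facets}(c), the right side is at most $(1+\eta')n$, where $\eta'\to0$ as $\delta\to0$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:main}}

By rotation invariance, we may replace $u$ by $g/\|g\|$ with $g$ independent of $Z_0$. By \eqref{eq:section},
\begin{equation}\label{eq:secnorm}
V_{n-1}(\oZ\cap g^\perp)=V_n(Z_0)^{1/n}\,\|g\|\,f_g(0)\,,
\end{equation}
and the largest parallel section is obtained by replacing $f_g(0)$ with $\max f_g$.

\paragraph{The case $0<r<\infty$.}
Part (i) follows from \eqref{eq:vol} and \eqref{eq:det}. Part (ii) follows from \eqref{eq:secnorm}, \eqref{eq:clt}, \eqref{eq:sq} and \eqref{eq:vol}.

\paragraph{The case $r=\infty$.}
Choose the intensity such that $\PP(x\in Z_0)=\exp(-n\|x\|^{r_n})$, and fix a small $\eps>0$. We first show that
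\begin{equation}\label{eq:lowvol}
\PP\big(V_n(Z_0)\ge\tfrac12(1-2\eps)^n\kappa_n\big)\to1\,.
\end{equation}
If $r_n\ge\sqrt n$, each point of $(1-\eps)\BB^n$ lies outside $Z_0$ with probability at most $n(1-\eps)^{r_n}\to0$, and Markov's inequality gives \eqref{eq:lowvol}.

Let $2\le r_n<\sqrt n$ and $\sigma=(1-\eps)/\sqrt n$. The mean number of hyperplanes with distance $d_i\le t$ is $nt^{r_n}\EE\|g\|^{r_n}/\EE G_+^{r_n}$. We have $\chi(x)\le C+\log(1/x)$ for $x\le1$ and $\chi(x)\le2\PP(|G|>x)$ for $x\ge1$. Hence
\[
\EE\sum_i\chi(d_i/\sigma)\le Cn\,\sigma^{r_n}\EE\|g\|^{r_n}\le Cn\,\sigma^{r_n}(n+r_n)^{r_n/2}=o(n)\,.
\]
By \eqref{eq:sidak}, $\gamma_\sigma(Z_0)\ge e^{-\oP(n)}$, whereas $\gamma_\sigma((1-2\eps)\BB^n)\le e^{-cn}$. Centred balls maximize $\gamma_\sigma$ among sets of given volume, so \eqref{eq:lowvol} follows again.

Next, for large $n$,
\[
\EE\int_{Z_0\setminus(1+\eps)\BB^n}\|x\|^2\dd x=n\kappa_n\int_{1+\eps}^\infty x^{n+1}e^{-nx^{r_n}}\dd x\le\kappa_ne^{-n}\,.
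\]
With \eqref{eq:lowvol}, and since $\eps$ is arbitrary, this gives $s+\|b\|^2\le1+\oP(1)$. As $\sqrt n\,\kappa_n^{1/n}\to\sqrt{2\pi e}$, we conclude that
\[
\frac1{\sqrt{2\pi e}}\le L_{Z_0}\le\frac{\sqrt s}{\sqrt n\,V_n(Z_0)^{1/n}}\le\frac1{\sqrt{2\pi e}}+\oP(1)\,.
\]
This proves (i). It also shows that $s\to1$, $\|b\|\to0$, $\sqrt n\,V_n(Z_0)^{1/n}\to\sqrt{2\pi e}$ and $n(\det\Sigma)^{1/n}\to1$. The inequality $\det\Sigma\le\lambda_1((s-\lambda_1)/(n-1))^{n-1}$ then forces $\lambda_1\to0$. Now (ii) follows from \eqref{eq:clt} and \eqref{eq:secnorm}.

\paragraph{The case $r=0$.}
We use \eqref{eq:model}, condition on $(\tau_i)$, and keep $N$ and $\Omega_n$ from \eqref{eq:Omega}. Write $K=Z_0$ and $\rho^2=\bE\|X\|^2$. For $0<\alpha<\alpha''<\alpha'$ and large $n$,
\begin{equation}\label{eq:gap}
t_i/t_{\lceil\alpha n\rceil}\ge\big(i/(\alpha''n)\big)^{1/r_n}\qquad\text{for all }i\ge\alpha'n\,.
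\end{equation}
The first two steps reflect that about $2n$ random half-spaces through the origin are needed to reduce a cone to a point. The use of Gordon's theorem for this threshold goes back to Stojnic \cite{Sto}.

\medskip\noindent\emph{Step 1: $t_{\lceil\alpha n\rceil}=\oP(\rho)$ for every $\alpha<2$.}
By \eqref{eq:gap}, it suffices to show $\rho\ge c\,t_{\lceil\alpha n\rceil}$ with probability tending to one, for every $\alpha<2$. Rescale so that $t_{\lceil\alpha n\rceil}=1$. Choose $\alpha'\in(\alpha,2)$ and $\delta>0$ with $\alpha'\,\EE(G+\delta)_+^2<1$. Put $e_i=\delta$ for $i\le\alpha'n$ and $e_i=t_i/2$ otherwise. By \eqref{eq:gap}, $\sum_i\EE(G+e_i-t_i)_+^2\le(1-c)n$.

Let $\bG$ have rows $g_1,\dots,g_j$. Apply \eqref{eq:gordon} with $\|x\|=\|y\|=1$, $y\ge0$ and $\psi=\ip y{t-e}$. It shows that
\[
G+\min_y\big(\|\bG^{\mathsf T}y\|+\ip y{t-e}\big)\quad\text{is stochastically larger than}\quad\|g\|-\|(g'+t-e)_-\|\,.
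\]
By concentration, the minimum is thus positive with probability $1-o(1)$, uniformly in $j$. The minimax theorem and compactness then provide $x_0\in\BB^n$ with $t_i-\ip{g_i}{x_0}\ge e_i$ for all $i$. Applying \eqref{eq:sidak} to $K-x_0$ with $\sigma=1/\sqrt n$, we get $V_n(K)\ge(c/\sqrt n)^n$ on $\Omega_n$. Hence $\rho\ge c$ by (L3).

\medskip\noindent\emph{Step 2: $\lambda_k=\oP(\rho^2/n)$ for $k=\lceil\delta n\rceil$ and every $\delta\in(0,1)$.}
For $\alpha<2$ and $\eta>0$, let $D=\{x\in\BB^n:\ip{g_i}x\le\eta\text{ for }i\le\alpha n\}$, and let $\bG$ have these $g_i$ as rows. For $\beta>0$,
\[
\max_{x\in D}\ip{g''}x\le\max_{x\in\BB^n}\ \min_{y\ge0,\ \|y\|\le\beta}\Big(\ip{g''}x+\eta\sum_iy_i-\ip y{\bG x}\Big)\,.
\]
We apply \eqref{eq:gordon} and choose $y=\beta g'_-/\|g'_-\|$ in the second process. This gives
\[
\EE\max_{x\in D}\ip{g''}x\le\beta+\EE\big(\|g''+\beta g\|-\beta\|g'_-\|\big)_++\eta\beta\sqrt{2n}
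\le\sqrt n\,\Big(\sqrt{1+\beta^2}-\beta\sqrt{\alpha/2}+2\eta\beta+o(1)\Big)\,.
\]
The bracket becomes arbitrarily small if we take $\beta$ large, then $\alpha$ close to $2$ and $\eta$ small. By Step 1, $K'=K\cap2\rho\BB^n$ is contained in $2\rho D$ with probability tending to one. So the Gaussian width of $K'$ is $\oP(\rho\sqrt n)$.

Let $E$ be spanned by eigenvectors for $\lambda_1,\dots,\lambda_k$. Since $\bP(X\in K')\ge3/4$, (L5) gives $V_k(K'|E)\ge(c\sqrt{\lambda_k})^k$. By Urysohn's inequality, the Gaussian width of $K'$ is at least $ck\sqrt{\lambda_k}$. This completes Step 2.

\medskip\noindent\emph{Step 3: proof of} (iii).
By (L3), the bound $\det\Sigma\le(\rho^2/k)^k\lambda_k^{n-k}$ and Step 2, we have $\sqrt n\,V_n(K)^{1/n}=\oP(\rho)$. By (L1), $f_g(0)\le C(\bE\ip gX^2)^{-1/2}$. Here $\bE\ip gX^2$ is a positive Gaussian quadratic form with mean $\rho^2$, so $\rho f_g(0)$ is bounded in probability. Now use \eqref{eq:secnorm}.

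\medskip\noindent\emph{Step 4: general position.}
For every $\delta>0$ there is $\eta>0$ such that, with probability tending to one, all $x\in\RR^n$ satisfy
\begin{equation}\label{eq:genpos}
\#\{i\le2N:|t_i-\ip{g_i}x|<\eta\|x\|\}\le(1+\delta)n\,.
\end{equation}
Indeed, suppose that $I$ consists of $j=\lceil(1+\delta)n\rceil$ such indices. Let $\bG_I$ have rows $g_i$, $i\in I$, and let $\Pi_I$ be the projection of $\RR^I$ orthogonal to $(t_i)_{i\in I}$. Then $\|\Pi_I\bG_Ix\|\le\eta\sqrt j\,\|x\|$. With probability tending to one, $\|\bG_I\|_{\rm op}\le C\sqrt n$ for all $I$. In that case, some point $x'$ of a fixed $\eta$-net of the sphere has $\|\Pi_I\bG_Ix'\|\le C\eta\sqrt n$. The probability that such $I$ and $x'$ exist is at most $2^{2N}(3/\eta)^n(C\eta)^{j-1}$, which tends to zero for small $\eta$.

\medskip\noindent\emph{Step 5: proof of} (i).
Fix a small $\delta$, and take $k$ and $E$ from Step 2 and $\eta$ from Step 4. Let $z$ be the projection of $X$ to $E$. Given $z$, the point $X$ is uniform in the polytope $K_z=K\cap(z+E^\perp)$. Let $b_z,\Sigma_z,m_i(z),\sigma_i(z)$ refer to $K_z$. We have $\bE\Sigma_z\le\Sigma_{E^\perp}\le\lambda_kI$. The chain rule $\Ent(X)=\Ent(z)+\bE\log V_{n-k}(K_z)$, (L3) and the concavity of $\log\det$ give
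\begin{equation}\label{eq:chain}
n\log L_K\ge(n-k)\,\bE\log L_{K_z}-\frac k2\log(2\pi e)\,.
\end{equation}
Put $J_z=\{i\le2N:m_i(z)<\eta\|b_z\|\}$. As $m_i(z)=t_i-\ip{g_i}{b_z}$, \eqref{eq:genpos} yields $|J_z|\le(1+\delta)n$.

By Step 2, $\bE\|X-b_z\|^2\le n\lambda_k=\oP(\rho^2)$. Hence (L4) shows that $\|b_z\|\ge\delta\rho$ with $\bP$-probability at least $1-C\delta-\oP(1)$. For $i\le2N$, on $\Omega_n$, we have $\bE\sigma_i(z)^2\le Cn\lambda_k$. Therefore
\[
\bE\bigg[\mathbf 1\{\|b_z\|\ge\delta\rho\}\sum_{i\le2N,\ i\notin J_z}\frac{\sigma_i(z)^2}{m_i(z)^2}\bigg]\le\frac{Cn^2\lambda_k}{\eta^2\delta^2\rho^2}=\oP(n)\,.
\]
For $i>2N$, put $Q_i=\bE[\ip{g_i}X^2\,|\,z]$. Then $(\sigma_i(z)/m_i(z))^2\le4Q_i/t_i^2$. This follows from $m_i(z)\ge t_i/2$ if $Q_i\le t_i^2/4$, and from (L2) otherwise. Since $K\subset2t_N\BB^n$ on $\Omega_n$,
\[
\bE\sum_{i>2N}\frac{\sigma_i(z)^2}{m_i(z)^2}\le16\,t_N^2\,\Big\|\sum_{i>2N}\frac{g_i\otimes g_i}{t_i^2}\Big\|_{\rm op}\,.
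\]
Splitting the sum into dyadic blocks, we see that the right side has expectation at most $C\sum_{j\ge1}2^jN(t_N/t_{2^jN})^2$, which is $o(n)$ by \eqref{eq:gap}.

Thus, with $\bP$-probability at least $1-C\delta-\oP(1)$, the polytope $K_z$ satisfies the hypothesis of Proposition \ref{prop:few} in dimension $n-k$, with $3\delta$ in place of $\delta$. For all other $z$ we use $L_{K_z}\ge1/\sqrt{2\pi e}$. Inserting this into \eqref{eq:chain} and letting $\delta\to0$, we obtain $L_K\ge1/e-\oP(1)$. The upper bound $L_K<1/e$ is \cite[Theorem 1.1]{OAI}.\hfill$\Box$

\subsection{Proof of Corollary \ref{cor:iff}}

Let $r^{(j)}\to r$ with $0<r^{(j)}<\infty$. By Theorem \ref{thm:main}, there are dimensions $n_1<n_2<\dots$ such that, in dimension $n_j$ and with exponent $r^{(j)}$, we have $|L_{Z_0}-\Lambda(r^{(j)})|<1/j$ with probability at least $1/2$. Applying the theorem to this sequence of exponents gives $\Lambda(r^{(j)})\to\Lambda(r)$. So $\Lambda$ is continuous.

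If $r_n\to\infty$, then (a), (b) and (c) hold by Theorem \ref{thm:main}. Otherwise, a subsequence converges to some $r<\infty$. The limit law of the section volume then charges every neighbourhood of zero, so (a) and (b) fail. If $r=0$, (c) fails as well. For $0<r<\infty$, put $D=\frac12\log v+\ell+\frac12ah$. By \eqref{eq:P} and \eqref{eq:Lambda},
\[
\log\big(\sqrt{2\pi e}\,\Lambda(r)\big)=[D]/[w]\,.
\]
The number $D(a)$ is the entropy of a normal variable with variance $v(a)$ minus the entropy of $a+G$ conditioned to be positive. Hence $D>0$, and (c) fails. This proves the corollary, and with it Theorems \ref{thm:intro1} and \ref{thm:intro2}.\hfill$\Box$

\end{document}
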